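\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}
\newtheorem{ex}{EXAMPLE}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\dodd}{\delta_{\rm odd}}
\newcommand{\dk}{\frac{dk}{(2\pi)^3}}

\begin{document}

\title[Radial functions and Yukawa jellium]
{Elementary proofs of the decomposition of radial functions and of the
high density asymptotics of Yukawa jellium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hainzl and Seiringer decomposed radial functions on $\R^n$ into
self-convolutions of balls, and combined this with a correlation
estimate of Graf and Solovej to obtain the high density asymptotics of
jellium with Yukawa interaction. We give short, self-contained proofs of
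both theorems. The decomposition follows from Taylor's formula and one
substitution. The asymptotics follows from one commutator and
Plancherel's theorem, and needs neither the decomposition nor the
correlation estimate. The relative error in the exchange energy improves
from $\rho^{-1/15+\eps}$ to $\rho^{-1/9}(\ln\rho)^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi_r$ be the characteristic function of the ball of radius $r$
about the origin. The formula
\begin{equation}\label{feff}
\frac1{|x|}=\frac1\pi\int_0^\infty \frac{dr}{r^5}\,\chi_r*\chi_r(x)\ ,
\qquad x\in\R^3\ ,
\end{equation}
of Fefferman and de la Llave \cite{FL86} reduces estimates on Coulomb
energies to estimates on the number of particles in a ball. Hainzl and
Seiringer \cite{HS} proved two theorems connected with it. The first
extends (\ref{feff}) to general radial functions on $\R^n$, with an
explicit weight; for bounded positive functions such mixtures had been
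studied by Gneiting \cite{G99}. The second, which they call their main
theorem, gives the first two terms in the ground state energy of Yukawa
jellium at high density. We reprove both under the original hypotheses.

The decomposition is Theorem~\ref{thm1} below. As in \cite{HS}, we
reduce it to Taylor's formula. In \cite{HS} the reduction goes through a
triple integral, with an extra term in odd dimensions, and rests on a
definite integral whose value is stated without derivation. Here an
integration by parts and the classical Cauchy--Schl\"omilch substitution
(see \cite{CS}) turn the one integral that is needed into the volume of
a ball, in all dimensions at once. We also settle the questions of
convergence, which \cite{HS} does not discuss.

The larger simplification concerns jellium, Theorem~\ref{thm2}. The
proof in \cite{HS} follows the treatment of the Coulomb case by Graf and
Solovej \cite{GS94}, which builds on work of Bach \cite{B92}. It
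decomposes the potential into balls and applies the correlation
inequality \cite[Cor.~5]{GS94} in each ball. It then sums the errors by
\cite[Lem.~6]{GS94}, using an a priori $L^{5/3}$ bound on the density.
We use none of these steps. Let $A$ be a Fourier mode of the total
charge density, and let $b^*$ be the part of $A$ that lifts a particle
out of the Fermi ball. Then $[b,A]=[b,b^*]$, and the Schwarz inequality
gives
\begin{equation}\label{idea}
\|A\psi\|\geq\big|\,\|b^*\psi\|-\|b\psi\|\,\big|
\end{equation}
for every state $\psi$. The commutator $[b,b^*]$ produces the exchange
energy, and $\|b\psi\|$ is small on average over the modes by
Plancherel's theorem.

The ingredients of this argument have a history. Uncertainty relations
for non-Hermitian operators were used to bound fluctuations from below
by Pitaevskii and Stringari \cite{PS91}. The operators $b$ go back to
Sawada \cite{S57}, and are central to rigorous work on the correlation
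energy in mean-field regimes \cite{HPR,CHN,BLPS}; their position space
form is used in \cite{BLPS}, for instance. Our bound on the momentum
distribution is that of Li and Yau \cite{LY83}, and a quadratic gain in
kinetic energy appears in \cite{GS94}. Subtracting a second Yukawa
potential is a standard device, see \cite{CLY}. What we believe to be
new is (\ref{idea}) and its use in place of a correlation estimate.

\section{Decomposition into Balls}\label{sect2}

Let $n\geq2$. Throughout this section
\[
m=[n/2]\ ,\qquad j=n-1-m\ ,\qquad \nu=\frac{n-1}2\ ,\qquad
c=\frac{2}{\pi^{\nu}\Gamma(\nu)}\ ,
\]
where $[\,\cdot\,]$ is the integer part, and $\omega_n$ is the volume of
the unit ball in $\R^n$. We identify a radial function with its profile
on $(0,\infty)$.

\begin{thm}[{\bf Radial Functions as Mixtures of Balls}]\label{thm1}
Let $V$ be a real radial function on $\R^n$ that is $m+2$ times
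differentiable away from the origin. Suppose that $s^lV^{(l)}(s)\to0$ as
$s\to\infty$, for $0\leq l\leq m+1$. Put
\begin{multline}\label{defg}
g(r)=\frac{(-1)^m c}{r^{n-1}}\bigg(\int_r^\infty V^{(m+2)}(s)\,
\partial_s^{\,j}\big[s(s^2-r^2)^{\nu-1}\big]\,ds\\
+\dodd\,\Gamma(\nu)\,r(2r)^{\nu-1}V^{(m+2)}(r)\bigg)\ ,
\end{multline}
where $\dodd$ is $1$ for odd $n$ and $0$ for even $n$. Then, for
$x\neq0$,
\begin{equation}\label{vg}
V(x)=\int_0^\infty g(r)\,\chi_{r/2}*\chi_{r/2}(x)\,dr\ .
\end{equation}
\end{thm}

The hypotheses do not force absolute convergence. We read the integrals
in (\ref{defg}) and (\ref{vg}) as increments of a primitive, and prove
that they exist in this sense. They agree with the improper Lebesgue
integrals whenever those exist.

\begin{proof}
Fix $t=|x|>0$. We have $\chi_{r/2}*\chi_{r/2}(x)=r^nh(t/r)$, where
$h(y)$ is the volume common to two balls of unit diameter with centers a
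distance $y$ apart. Thus $h(y)=0$ for $y\geq1$, and
$-h'(y)=2^{1-n}\omega_{n-1}(1-y^2)_+^\nu$ is the area of the disc that
divides this lens into two caps.

{\it The identity.} For $s>t$, integration by parts gives
\begin{multline*}
2\nu\int_t^s h(t/r)\,rs\,(s^2-r^2)^{\nu-1}dr
=2^{1-n}\omega_{n-1}\int_t^s\Big[(s^2-r^2)\Big(1-\frac{t^2}{r^2}\Big)
\Big]^\nu\frac{st}{r^2}\,dr\ .
\end{multline*}
The square bracket equals $(s-t)^2-w^2$, with $w=r-st/r$. The reflection
$r\mapsto st/r$ of $[t,s]$ preserves it and exchanges $st\,dr/r^2$ with
$dr$. We may therefore replace $st\,dr/r^2$ by the mean of the two,
which is $dw/2$. The result is
\[
2^{-n}\omega_{n-1}\int_{t-s}^{s-t}\big[(s-t)^2-w^2\big]^\nu dw
=2^{-n}\omega_n(s-t)^n\ ,
\]
the volume of a ball of diameter $s-t$. Let $\phi(u)=cu(u^2-1)^{\nu-1}$
for $u>1$, and $\phi(u)=0$ otherwise. By the duplication formula for
$\Gamma$, $c\,2^{-n}\omega_n/(2\nu)=1/n!$. We have thus shown that
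\begin{equation}\label{key}
\int_0^\infty r^{n-1}h(t/r)\,\phi(s/r)\,dr=\frac{(s-t)_+^n}{n!}\ .
\end{equation}

{\it Taylor's formula.} The distributional derivative
$\kappa=\phi^{(j)}$ is a measure on $[1,\infty)$. It consists of an atom
$\dodd\,c\,2^{\nu-1}\Gamma(\nu)$ at $u=1$ and a density $\kappa_0$ with
\begin{equation}\label{kap}
|\kappa_0(u)|+(u-1)|\kappa_0'(u)|\leq Cu^{m-1/2}(u-1)^{-1/2}\ ,
\qquad u>1\ .
\end{equation}
Put $f=V^{(m+1)}$. After the substitution $s=ru$, (\ref{defg}) reads
\begin{equation}\label{gF}
(-1)^m r^{j}g(r)=\int f'(ru)\,d\kappa(u)=F'(r)\ ,\qquad
F(r)=\int f(ru)\,\frac{d\kappa(u)}u\ .
\end{equation}
The differentiation under the integral sign is checked at the end.

The function $H(r)=r^{m+1}h(t/r)$ is $C^1$, vanishes for $r\leq t$, and
satisfies $|H(r)|+r|H'(r)|\leq Cr^{m+1}$. Differentiate (\ref{key}) $j$
times in $s$, substitute $r=s/u$, and differentiate once more. This
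gives
\begin{equation}\label{key2}
\int H'(s/u)\,\frac{d\kappa(u)}{u^2}=\frac{(s-t)_+^m}{m!}\ .
\end{equation}
By (\ref{gF}) and an integration by parts,
\[
(-1)^m\int_t^R g(r)\,r^nh(t/r)\,dr
=F(R)H(R)-\int_t^R\!\!\int f(ru)H'(r)\,\frac{d\kappa(u)}u\,dr\ .
\]
The double integral converges absolutely. Let
$\eps_R=\sup_{s\geq R}s^{m+1}|f(s)|$, which tends to zero as
$R\to\infty$. The boundary term and the region $ru>R$ together
contribute at most
\[
C\eps_R\int u^{-m-2}(1+\ln u)\,d|\kappa|(u)=O(\eps_R)\ .
\]
In the region $ru\leq R$ we put $s=ru$ and use (\ref{key2}). Hence
\[
\int_t^R g(r)\,r^nh(t/r)\,dr
=(-1)^{m+1}\int_t^R V^{(m+1)}(s)\frac{(s-t)^m}{m!}\,ds+O(\eps_R)\ .
\]
By Taylor's formula the first term on the right equals
$V(t)-\sum_{l\leq m}V^{(l)}(R)(t-R)^l/l!$. This tends to $V(t)$, which
proves (\ref{vg}).

{\it The differentiation in} (\ref{gF}). Some care is needed because
$f'$ may be discontinuous. The atom is harmless, so consider only
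$\kappa_0$, extended by zero to $u\leq1$. The formula is clear for
$f(s)=s^{-m-1}$. Subtracting a multiple of this function, we may assume
that $f(r)=0$ at the given point $r$, so that $f(s)=O(|s-r|)$. Write
$F(r')=\int f(s)\kappa_0(s/r')\,ds/s$ and form the difference quotient.
By (\ref{kap}), the range $|s-r|\leq2|r'-r|$ contributes
$O(|r'-r|^{1/2})$. On the remaining range the integrand is dominated by
$C|s-r|^{-1/2}$ near $r$ and by $Cs^{-3}$ at infinity. Therefore
\[
F'(r)=-\frac1{r^2}\int_r^\infty f(s)\kappa_0'(s/r)\,ds
=\frac1r\int_r^\infty f'(s)\kappa_0(s/r)\,ds\ ,
\]
since the boundary terms vanish.
\end{proof}

\begin{rem}
If $V$ is $C^{n+1}$ away from the origin and vanishes for large $|x|$,
nothing beyond (\ref{key}) is needed. Integrating it against
$(-1)^{n+1}V^{(n+1)}(s)$ gives (\ref{vg}) at once, with the weight in
the form $g(r)=(-1)^{n+1}\int V^{(n+1)}(ru)\phi(u)\,du$. The rest of the
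proof serves only to reach the minimal hypotheses.
\end{rem}

\begin{ex}
For $n=3$, $\kappa$ is $2/\pi$ times the sum of a unit atom at $1$ and
Lebesgue measure on $(1,\infty)$. Hence
$g(r)=2(V''(r)-rV'''(r))/(\pi r^2)$, and $V(x)=1/|x|$ gives
(\ref{feff}).
\end{ex}

\section{High Density Energy of Yukawa Jellium}\label{sect3}

This section does not use the previous one. Consider $N=\rho|\Lambda|$
fermions with $q$ spin states in the cube $\Lambda=[0,L]^3$, together
with a neutralizing background of density $\rho$. For an even pair
potential $W$, the total potential energy is
\begin{multline*}
U[W]=\sum_{i<j}W(x_i-x_j)-\rho\sum_{i}\int_\Lambda W(x_i-y)\,dy
+\frac{\rho^2}2\int_{\Lambda\times\Lambda}W(x-y)\,dx\,dy\ .
\end{multline*}
(The minus sign of the background attraction is missing from the
definition of the Hamiltonian in \cite{HS}, but is used in the proof
there.) Let $Y_\mu(x)=e^{-\mu|x|}/|x|$, and let $T=-\sum_i\Delta_i$ with
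Dirichlet boundary conditions. The energy density is
\begin{equation}\label{defe}
e(\rho,\mu)=\lim_{L\to\infty}\frac1{|\Lambda|}\inf{\rm spec}\,
\big(T+U[Y_\mu]\big)\ ,
\end{equation}
where the operator acts on $\bigwedge^NL^2(\Lambda;\C^q)$. As in
\cite{HS}, the existence of the limit is not at issue; our bounds hold
for both the upper and the lower limit. Put $\kF=(6\pi^2\rho/q)^{1/3}$
and
\begin{align*}
J(\eta)&=\frac43\int_0^2\frac{k^2}{k^2+\eta^2}
\Big(1-\frac34k+\frac{k^3}{16}\Big)dk\\
&=1-\frac{\eta^2}6+\Big(\frac{\eta^2}2+\frac{\eta^4}{24}\Big)
\ln\Big(1+\frac4{\eta^2}\Big)-\frac43\eta\arctan\frac2\eta\ .
\end{align*}

\begin{thm}[{\bf Two-Term Asymptotics for Yukawa Jellium}]\label{thm2}
There is a constant $C$, depending only on $q$, such that for all
$\mu>0$ and $\kF\geq2$
\begin{equation}\label{bounds}
-C(\kF\ln\kF)^{2/3}\leq\frac{e(\rho,\mu)}\rho-\frac35\kF^2
+\frac3{4\pi}\kF J\Big(\frac\mu\kF\Big)\leq0\ .
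\end{equation}
In particular, as $\rho\to\infty$,
\begin{equation}\label{asy}
\frac{e(\rho,\mu)}\rho=\frac35\kF^2-\frac3{4\pi}\kF
J\Big(\frac\mu\kF\Big)\big[1+o(1)\big]\ ,
\end{equation}
with $0\leq o(1)\leq O\big(\rho^{-1/9}(\ln\rho)^{2/3}\big)$ uniformly
for bounded $\mu/\kF$.
\end{thm}

Since $J$ is positive and decreasing, (\ref{asy}) follows from
(\ref{bounds}). It is Theorem~2 of \cite{HS}, where the bound on $o(1)$
is $O(\rho^{-1/15+\eps})$.

\begin{proof}
Measure lengths in units of $1/\kF$. The Hamiltonian becomes
$\kF^2(T+\lambda U[Y_\eta])$, with $\lambda=1/\kF$ and $\eta=\mu/\kF$.
The Fermi ball becomes the unit ball $B$, and the density becomes
$\rho=q|B|/(2\pi)^3$. Define
\[
D_k=\{p\in B:\ p+k\notin B\}\ ,\qquad S_0(k)=|D_k|/|B|\ .
\]
Then $S_0(k)=\frac34|k|-\frac1{16}|k|^3$ for $|k|\leq2$, and $S_0(k)=1$
otherwise. In particular $S_0(k)\leq\min\{1,|k|\}$. Since
$\widehat Y_\eta(k)=4\pi/(k^2+\eta^2)$,
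\begin{equation}\label{J}
\frac12\int\widehat Y_\eta(k)\big(1-S_0(k)\big)\dk=\frac3{4\pi}J(\eta)\ .
\end{equation}

We extend all wave functions by zero to the whole space. On
$L^2(\R^3;\C^q)$ let $P=1_B(p)$, where $p=-i\nabla$, and let $Q=1-P$.
For a normalized state $\psi$ in the form domain of $T$, with
one-particle density matrix $\gamma$, set
\[
n(p)=\frac1{q|\Lambda|}\sum_{\sigma=1}^q
\langle e_{p\sigma},\gamma\,e_{p\sigma}\rangle\ ,\qquad
\delta=\frac1N\Tr\,Q\gamma\ .
\]
Here $e_{p\sigma}$ is the function $1_\Lambda(x)e^{ipx}$ with spin
$\sigma$. The Pauli principle $0\leq\gamma\leq1$ gives $0\leq n\leq1$.
By Plancherel's theorem $N^{-1}\Tr\,f(p)\gamma=|B|^{-1}\int fn$ for
$f\geq0$. Hence $\int n=|B|$ and
\begin{equation}\label{holes}
\int_{B^c}n=\int_B(1-n)=\delta|B|\ .
\end{equation}
The shell $1-\delta/3\leq p^2\leq1$ has volume at most $\delta|B|/2$, so
at least half of $\int_B(1-n)$ comes from $p^2<1-\delta/3$. Therefore
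\begin{equation}\label{kin}
\frac{\langle\psi,T\psi\rangle}N-\frac35
=\frac1{|B|}\int(p^2-1)(n-1_B)\,dp\geq\frac{\delta^2}6\ .
\end{equation}

{\it Upper bound.} Following Dirac \cite{D30}, we take for $\psi$ the
Slater determinant of the $N$ lowest Dirichlet modes. Counting lattice
points gives $\langle\psi,T\psi\rangle/N\to3/5$ as $L\to\infty$, so
$\delta\to0$ by (\ref{kin}). The operator $\gamma$ is now a projection.
Its density $\rho_\gamma$ is at most $8\rho$, because each mode has
square at most $8/|\Lambda|$. With $\sigma_\gamma=\rho_\gamma-\rho1_\Lambda$,
\begin{equation}\label{slater}
\langle\psi,U[Y_\eta]\psi\rangle=\frac12\iint
\big(\sigma_\gamma(x)\sigma_\gamma(y)-|\gamma(x,y)|^2\big)
Y_\eta(x-y)\,dx\,dy\ ,
\end{equation}
where squared kernels are summed over spins.

The operator $1_\Lambda P$ has kernel $1_\Lambda(x)P(x-y)$, and
$\int|P(z)|^2dz=\rho$. Thus, in the Hilbert--Schmidt norm,
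\begin{equation}\label{hs}
\|\gamma-1_\Lambda P\|_2^2=2N-2\,\Tr\,P\gamma=2N\delta=o(N)\ .
\end{equation}
Since $\rho_\gamma(x)=\int|\gamma(x,y)|^2dy$, the triangle inequality
gives $\|\sqrt{\rho_\gamma}-\sqrt\rho\,1_\Lambda\|_2^2=o(N)$, and hence
$\|\sigma_\gamma\|_2^2=o(N)$. As $\widehat Y_\eta$ is bounded, the first
term in (\ref{slater}) is $o(N)$.

In the second term we replace $Y_\eta$ by $\min\{Y_\eta,R\}$, which
raises the energy. By (\ref{hs}) we may then replace $\gamma$ by
$1_\Lambda P$, with an error $o(N)$. Letting $L\to\infty$ and then
$R\to\infty$, we get
\[
\limsup_{L\to\infty}\frac{\langle\psi,U[Y_\eta]\psi\rangle}N
\leq-\frac1{2\rho}\int|P(z)|^2Y_\eta(z)\,dz=-\frac3{4\pi}J(\eta)\ .
\]
The last equality is (\ref{J}), since $|P|^2$ has Fourier transform
$\rho(1-S_0)$.

{\it Lower bound.} Now let $\psi$ be arbitrary. For $k\in\R^3$ define
the bounded operators
\[
A_k=\sum_{i}e^{ikx_i}-\rho\int_\Lambda e^{iky}dy\ ,\qquad
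b_k=\sum_i\big(Pe^{-ikx}Q\big)_i\ ,
\]
and the numbers
\[
S(k)=\frac{\|A_k\psi\|^2}N\ ,\qquad
\alpha(k)=\frac{\|b_k^*\psi\|}{\sqrt N}\ ,\qquad
\beta(k)=\frac{\|b_k\psi\|}{\sqrt N}\ .
\]
We claim that
\begin{equation}\label{claim}
S\geq S_0-2\delta-2\beta\sqrt{S_0}\qquad\mbox{and}\qquad
\int\beta(k)^2\dk\leq\rho\,\delta\ .
\end{equation}

For the first inequality put $X=e^{ikx}$ and $\Pi=1_{D_k}(p)$. Since $X$
shifts momenta by $k$, we have $PX^*Q=\Pi X^*$. The commutator of
$\Pi X^*$ with $X$ is $\Pi-X\Pi X^*$, and so is its commutator with
$X\Pi$. Hence
\begin{equation}\label{comm}
[b_k,A_k]=[b_k,b_k^*]=\sum_i\big(1_{D_k}(p_i)-1_{D_k+k}(p_i)\big)\ .
\end{equation}
Take expectation values. Since $D_k\subset B$ and $D_k+k\subset B^c$,
the second equality in (\ref{comm}), together with (\ref{holes}), gives
\begin{equation}\label{ab}
S_0-2\delta\leq\alpha^2-\beta^2\leq S_0\ .
\end{equation}
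Since $\|A_k^*\psi\|=\|A_k\psi\|$, the first equality in (\ref{comm})
gives
\[
|\alpha^2-\beta^2|=\frac1N\big|\langle b_k^*\psi,A_k\psi\rangle
-\langle A_k^*\psi,b_k\psi\rangle\big|\leq(\alpha+\beta)\sqrt S\ .
\]
Thus $\sqrt S\geq|\alpha-\beta|$, which is (\ref{idea}), and so
\[
S\geq(\alpha-\beta)^2=\alpha^2-\beta^2-2\beta(\alpha-\beta)\ .
\]
The upper bound in (\ref{ab}) implies $\alpha-\beta\leq\sqrt{S_0}$.
With the lower bound in (\ref{ab}), this proves the first inequality in
(\ref{claim}).

For the second, let $P_{x\sigma}=P(\,\cdot\,;x,\sigma)$ be a column of
the kernel of $P$. Let
$\varphi_{x\sigma}=\sqrt N\,(Q_1\psi)(x,\sigma;\,\cdot\,)$, where $Q_1$
acts on the first particle; this is an antisymmetric function of the
other $N-1$ particles. In terms of the usual creation operators,
\[
b_k\psi=\int e^{-ikx}\Phi(x)\,dx\ ,\qquad
\Phi(x)=\sum_\sigma a^*(P_{x\sigma})\varphi_{x\sigma}\ ,
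\]
the integral being the limit of integrals over large balls. For fermions
$\|a^*(f)\|=\|f\|_2$, and $\sum_\sigma\|P_{x\sigma}\|_2^2=\rho$. The
Plancherel theorem and the Schwarz inequality therefore give
\[
\int\|b_k\psi\|^2\dk=\int\|\Phi(x)\|^2dx
\leq\rho\sum_\sigma\int\|\varphi_{x\sigma}\|^2dx=\rho N\delta\ .
\]
This proves (\ref{claim}).

To apply it, let $M\geq1$ and write $Y_\eta=w+Y_{\eta+M}$. Then
$0\leq\widehat w\leq\widehat Y_\eta\leq4\pi/k^2$ and
$(2\pi)^{-3}\int\widehat w=w(0)=M$. By Fourier inversion,
\[
U[w]=\frac12\int\widehat w(k)\big(|A_k|^2-N\big)\dk\ .
\]
Dropping the two positive terms in $U[Y_{\eta+M}]$ gives
$U[Y_{\eta+M}]\geq-4\pi\rho N/M^2$. With (\ref{J}) we obtain
\begin{equation}\label{pot}
\frac{\langle\psi,U[Y_\eta]\psi\rangle}N\geq-\frac3{4\pi}J(\eta)
-\frac{4\pi\rho}{M^2}-\frac12\int\widehat w\,(S_0-S)\dk\ .
\end{equation}
For $|k|\leq1/M$ we use $S_0-S\leq|k|$. For $|k|>1/M$ we use
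(\ref{claim}) and the Schwarz inequality, noting that
\[
\int_{|k|>1/M}\widehat w^{\,2}S_0\dk
\leq8\int_{1/M}^\infty\frac{\min\{1,k\}}{k^2}\,dk=8(1+\ln M)\ .
\]
The result is
\begin{equation}\label{err}
\frac12\int\widehat w\,(S_0-S)\dk\leq\frac1{2\pi M^2}+M\delta
+\sqrt{8\rho\,\delta\,(1+\ln M)}\ .
\end{equation}
Combining (\ref{kin}), (\ref{pot}) and (\ref{err}), and minimizing over
$\delta\geq0$, we find
\begin{align*}
&\frac{\langle\psi,(T+\lambda U[Y_\eta])\psi\rangle}N-\frac35
+\frac{3\lambda}{4\pi}J(\eta)\\
&\qquad\geq\frac{\delta^2}6-C\lambda\Big(M^{-2}+M\delta
+\sqrt{\delta(1+\ln M)}\Big)\\
&\qquad\geq-C'\Big(\lambda M^{-2}+\lambda^2M^2
+\lambda^{4/3}(1+\ln M)^{2/3}\Big)\ ,
\end{align*}
with constants depending only on $q$. Choose $M=\lambda^{-1/4}$ and
multiply by $\kF^2=\lambda^{-2}$. This is the lower bound in
(\ref{bounds}).
\end{proof}

\begin{rem}
The proof of the lower bound takes no limit, and it uses neither the
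shape of $\Lambda$ nor $\mu>0$. It therefore holds for every bounded
open set with $\rho|\Lambda|=N$, and also for the Coulomb potential. In
that case it improves the exponent $1/15-\eps$ of \cite{GS94} to $1/9$,
up to a logarithm. The correction to $e/\rho$ expected there is only of
order $\ln\rho$, see \cite{HPR}.

The constant in (\ref{bounds}) does not depend on $\mu$, but
$J(\eta)\to0$ as $\eta\to\infty$. Hence (\ref{bounds}) does not decide
the conjecture in \cite{HS} that (\ref{asy}) is uniform in all $\mu$.
\end{rem}

\end{document}
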